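\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{\textbf{Almost sure synchronization and desynchronization in ensembles of nonidentical Lorenz agents}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study slightly nonidentical mobile agents that obey the classical Lorenz equations and become permanently coupled through $y$ when they meet. For any number $N$ of agents, coupling $d\ge15N^2$ and an arbitrarily small interaction ball, we prove that almost every initial state in a given compact part of the attractor's basin leads to global chaotic phase synchronization. The time needed to collect the swarm has an exponential tail, and no faster type of decay holds in general. For an interaction cylinder of any radius, all agents that keep returning to the attractor almost surely join one cluster. Under an explicit hypothesis that the Lorenz flow has no hidden invariant sets, the whole swarm then synchronizes from almost every state in $\R^{3N}$. We also prove that weakening the coupling disperses the swarm.

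\medskip
\noindent\textbf{Keywords:} mobile agent, ensemble, chaotic phase synchronization, Lorenz system, escape rate.

\section{Introduction}

In many models of mobile oscillators the motion of the agents is prescribed independently of their oscillations \cite{Frasca}. Varvarin and Osipov \cite{VO} instead take the state of the oscillator as the position of the agent, so the dynamics creates its own links. Their simulations of small R\"ossler and Lorenz ensembles show clusters that form and then merge into one phase-synchronized swarm. Synchronization of Lorenz systems on a graph that is \emph{already connected} can be proved with Lyapunov functions \cite{BBH}, but this does not explain why separate clusters meet. The closest rigorous work known to us is that of Blank \cite{Blank}, on identical weakly mixing maps that attract each other while they are close. He proves almost sure synchronization for two particles, and for any number if the nearest particles are fused instantly. He also identifies the main obstacle: after an interaction, the particles need not be typical for the free dynamics.

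In this work the transition to global synchronization is proved for any number of nonidentical Lorenz agents with finite coupling through one variable, and its duration is estimated. Here a cluster never collapses to a point, and no mixing property of its motion is known to us. We avoid the need for one by bounding the volume of the states that do not meet, using a topological pressure of the \emph{unperturbed} flow. Bounds of escape rates by pressure go back to \cite{BR,Young}, and Yomdin's theory was used to study Lebesgue typical orbits in \cite{Burguet}. The steps specific to our model are Lemma~\ref{switch}, on the creation of links, and Lemma~\ref{planes}, which handles a failure of dominated splitting caused by $y$-coupling.

\section{Model}

The agents $u_i=(x_i,y_i,z_i)$, $i=1,\dots,N$, obey
\begin{equation}\label{model}
\begin{cases}
\dot x_i=\sigma(y_i-x_i),\\
\dot y_i=r_ix_i-y_i-x_iz_i+d\sum_{j\sim i}(y_j-y_i),\\
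\dot z_i=-bz_i+x_iy_i,
\end{cases}
\end{equation}
where $\sigma=10$, $b=8/3$ and $\delta:=\max_i|r_i-28|\le0.1$. We write $U=(u_1,\dots,u_N)$. The link $i\sim j$ appears at the first time when
\begin{equation}\label{rule}
g_{ij}:=(x_i-x_j)^2+(y_i-y_j)^2+\theta(z_i-z_j)^2-\rho^2\le0,
\end{equation}
and is kept afterwards. Here $\rho>0$ and $0\le\theta\le1$. The value $\theta=1$ gives a ball, and $\theta=0$ gives the cylinder of \cite{VO}. (By the proof of Lemma~\ref{switch}, a strict inequality gives the same solutions almost everywhere.) A \emph{cluster} is a connected component of the graph of links. Let $T_*\le\infty$ be the first time at which there is only one cluster.

Let $f$ and $\varphi_t$ be the Lorenz field and flow with $r=28$. We use four known facts.

\begin{itemize}
\item[(L1)] There is a compact, transitive, asymptotically stable set $\Lambda$, with open basin $\B$. It contains periodic orbits and exactly one equilibrium, the origin. Over $\Lambda$ there is a continuous invariant dominated splitting $E^s\oplus E^{cu}$. The line $E^s$ is contracted exponentially, area in the plane $E^{cu}$ grows exponentially, and $f(p)\in E^{cu}_p$ \cite{Tucker,APPV}.

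\item[(L2)] $\Lambda$ carries a unique SRB measure $\mu$, and its support is $\Lambda$ \cite{Tucker,APPV,LepY}. Put $J(p)=\log|\det D\varphi_1|_{E^{cu}_p}|$. Every invariant probability $\nu$ on $\Lambda$ has entropy $h(\nu)\le\int J\,d\nu$, with equality only for $\nu=\mu$. Indeed, the inequality is strict for the point mass at the origin. For any other ergodic measure $\int J\,d\nu$ is the only positive exponent, so Ruelle's inequality and the characterization of equality in \cite{LY} apply.

\item[(L3)] The flow $(\varphi_t,\mu)$ is Bernoulli \cite[Theorem 2 and Section 2]{LMP}. In particular, it has the $K$-property.

\item[(L4)] For each compact $K\subset\B$ and $\eps>0$ there are $\beta,T>0$ and a compact $K'\subset\B$ with the following property. A curve that starts in $K$ and satisfies $|\dot v-f(v)|\le\beta$ stays in $K'$, and stays within $\eps$ of $\Lambda$ after time $T$. This is the usual stability of an asymptotically stable set under persistent perturbations.
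\end{itemize}

Fix a \emph{phase}, that is, a Lipschitz map $\psi$ from a neighbourhood of $\Lambda$ to the circle. Let $\psi_i(t)$ be a continuous lift of $\psi(u_i(t))$. The polar angle of $(\sqrt{x^2+y^2}-12,\,z-27)$ used in \cite{VO} is such a map provided it is defined on all of $\Lambda$. We call a solution \emph{synchronized} if $T_*<\infty$ and the following hold:
\begin{itemize}
\item[(s1)] $|u_i-u_j|\le Ce^{-c(t-T_*)}+C_0\delta$ for all $i,j$ and $t\ge T_*$, where $c,C_0>0$ depend only on $N,d$;
\item[(s2)] for large $t$ the phases are defined and all $\psi_i-\psi_j$ are bounded, so the differences of mean frequencies vanish;
\item[(s3)] the largest Lyapunov exponent of the final network along the solution is positive.
\end{itemize}
The aim of the work is to show that almost every solution is synchronized. Below, $C,c,\kappa$ denote positive constants that do not depend on time.

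\section{Synchronization of mobile agents}

In this section $N\ge2$ and $d\ge15N^2$ are fixed, and $K\subset\B$ is an arbitrary compact neighbourhood of $\Lambda$.

\begin{theorem}[bounded interaction region]\label{ball}
There is $\rho_0>0$ such that for every $\theta\in(0,1]$ and every $\rho\in(0,\rho_0\sqrt\theta\,]$ there is $\delta_0>0$ with the following property. If $\delta\le\delta_0$, then Lebesgue almost every solution starting in $K^N$ is synchronized, and
\[
\vol\{U(0)\in K^N:\ T_*>t\}\le Ce^{-\kappa t}.
\]
\end{theorem}

In a cylinder, agents at very different heights can link and pull each other away from $\Lambda$. What happens next depends on the Lorenz flow outside $\B$. Its usual global picture is expressed by the following hypothesis, of which we know no proof. It is used only in Theorem~\ref{cyl}(b).
\begin{itemize}
\item[(H)] The only bounded entire trajectories of $\varphi_t$ outside $\B$ are the equilibria $p_\pm=(\pm\sqrt{72},\pm\sqrt{72},27)$.
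\end{itemize}

\begin{theorem}[any region, including the cylinder]\label{cyl}
For every $\theta\in[0,1]$ and $\rho>0$ there is $\delta_0>0$ such that the following hold for $\delta\le\delta_0$.

(a) For almost every $U(0)\in\R^{3N}$, the agents that visit $K$ at arbitrarily large times end up in one cluster. If all agents do so, the solution is synchronized.

(b) Under (H), almost every solution in $\R^{3N}$ is synchronized, and for each $R$ we have $\vol\{|U(0)|\le R:\ T_*>t\}\le Ce^{-\kappa t}$.
\end{theorem}

\subsection{Motion inside a cluster}

The first lemma is a Lyapunov estimate of the classical kind \cite{BBH}.

\begin{lemma}\label{inside}
Solutions with $|U(0)|\le R$ are uniformly bounded. After a time $t_0(R)$ they lie in a ball whose radius depends only on $N$. These two statements hold for all $d\ge0$. If $I$ is a cluster throughout $[s,t]$ and $e_I=\max_{i,j\in I}|u_i-u_j|$, then
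\begin{equation}\label{contr}
e_I(t)\le Ce^{-c(t-s)}e_I(s)+C\delta,\qquad |\dot u_i-f(u_i)|\le C(e_I+\delta)\quad(i\in I).
\end{equation}
The constants depend only on $N,d,R$, and only on $N,d$ if $s\ge t_0(R)$.
\end{lemma}

\begin{proof}
Let $n=|I|$ and $V=\frac1n\sum_{i\in I}\bigl(y_i^2+(z_i-r_i)^2\bigr)$. No link leaves $I$ during $[0,t]$, so the coupling contributes a nonpositive term to $\dot V$. Hence
\[
\dot V\le-\frac2n\sum_{i\in I}\bigl(y_i^2+bz_i(z_i-r_i)\bigr)\le-2V+\frac{2b^2(28.1)^2}{4(b-1)}\le-2(V-843).
\]
Together with the equation for $x_i$, this gives the bounds on $U$, and $V\le900$ after a time $t_0(R)$. From then on the cluster means satisfy $|\bar y|\le30$ and $|\bar z-\bar r|\le30$.

Let $X,Y,Z\in\R^n$ be the deviations from the means, $L$ the Laplacian of the cluster, and $W=\frac12(20|X|^2+|Y|^2+|Z|^2)$. The terms $\pm\sum x_iY_iZ_i$ cancel in $\dot W$, leaving
\begin{align*}
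\dot W={}&-200|X|^2+(200+\bar r-\bar z)\,X\cdot Y-|Y|^2-d\,Y\cdot LY\\
&-b|Z|^2+\bar y\,X\cdot Z+\sum_i(r_i-\bar r)x_iY_i .
\end{align*}
By Fiedler's bound, each nonzero eigenvalue $\lambda$ of $L$ is at least $2(1-\cos\frac\pi n)\ge8/n^2$. Thus $d\lambda\ge120$, and after time $t_0$
\[
\dot W\le-200|X|^2+230|X||Y|-121|Y|^2+30|X||Z|-b|Z|^2+C\delta|Y|.
\]
The quadratic form is negative definite because $230^2/484+900/(4b)<194$. So $\dot W\le-2cW+C\delta\sqrt W$, whatever links are added inside $I$. Before $t_0$ we have $\dot W\le CW+C\delta\sqrt W$. This proves the first estimate in \eqref{contr}. The second follows from \eqref{model}.
\end{proof}

\subsection{Creation of links}

The next lemma transfers volume estimates from time $t$ to time $0$. It rests on the fact that creating a link never compresses phase volume.

\begin{lemma}\label{switch}
For each $R$ there are $C,C_1$ such that, for all Borel sets $A$ and all $t\ge0$,
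\[
\vol\{|U(0)|\le R:\ U(t)\in A\}\le Ce^{C_1t}\vol A.
\]
\end{lemma}

\begin{proof}
The sets $\Gamma_{ij}=\{g_{ij}=0\}$ are smooth hypersurfaces, and any two of them meet transversally. Call a switching regular if it creates one link and the trajectory reaches the corresponding $\Gamma_{ij}$ transversally. Let $v^-$ and $v^+$ be the vector fields before and after it, and put $g=g_{ij}$. Then
\[
\nabla g\cdot v^-<0,\qquad \nabla g\cdot v^+=\nabla g\cdot v^--4d(y_i-y_j)^2 .
\]
At the switching, the derivative of the solution with respect to its initial state is multiplied by $\mathrm{Id}+(v^+-v^-)\nabla g^{\top}/(\nabla g\cdot v^-)$. This matrix has determinant $(\nabla g\cdot v^+)/(\nabla g\cdot v^-)\ge1$. Between switchings the divergence is bounded below. So, as long as the switchings are regular, $U(0)\mapsto U(t)$ is a local diffeomorphism with Jacobian at least $e^{-Ct}$. Here we discard the null sets where $U(0)\in\Gamma_{ij}$ or where $t$ is a switching time.

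For a fixed graph with flow $\Psi_s$, the points whose trajectories are tangent to $\Gamma_{ij}$ are critical values of the map $(s,U)\mapsto\Psi_{-s}U$, $U\in\Gamma_{ij}$. They form a null set by Sard's theorem. So do the points whose trajectories hit an intersection of two hypersurfaces. Pull these sets back from rational times by the local diffeomorphisms above. Induction on the number of switchings shows that almost every solution has only regular switchings.

It remains to count preimages. The successive derivatives $g,\dot g,\ddot g,\dots$ along a polynomial field generate a finitely generated ideal. So, along trajectories in a fixed ball, $g$ satisfies a linear equation $g^{(m)}=\sum_{l<m}a_l(t)g^{(l)}$ with uniformly bounded coefficients. Suppose $g$ has $m$ zeros in an interval of length $\tau\le1$. Rolle's theorem gives $\max|g^{(l)}|\le\tau\max|g^{(m)}|$ for $l<m$, which forces $g\equiv0$ if $\tau$ is small. Thus a nonzero $g$ has at most $C(1+t)$ zeros in time $t$.

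Now trace a solution backwards from $U(t)$. There are finitely many possible sequences of graphs, and at most $C(1+t)$ choices for each switching time. So $U(t)$ has at most $C(1+t)^{N(N-1)/2}$ regular preimages. The area formula finishes the proof.
\end{proof}

\subsection{Passage of a cluster near the origin}

We consider families $\Psi^\alpha_t$ of flows \eqref{model} with a fixed graph and a small parameter $\alpha$, of two kinds.
\begin{itemize}
\item[(A)] The graph consists of $k$ clusters, $d\ge15N^2$, and $\alpha=(r_i-28)_i$. We embed $\Lambda^k$ in the phase space by placing all agents of the $l$-th cluster at $p_l$.
\item[(B)] The graph is arbitrary, $k=N$, and $\alpha=(d,(r_i-28)_i)$. This case of weak coupling is needed only in Section~4.
\end{itemize}
In both cases $\Psi^0_t$ acts on $\Lambda^k$ as the product of $k$ Lorenz flows. For $p\in\Lambda^k$ let $F_p$ be the embedded plane $E^{cu}_{p_1}\times\dots\times E^{cu}_{p_k}$. The set $\widehat\Lambda=\{(p,F_p)\}$ is compact in the Grassmann bundle.

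We say that the family \emph{keeps planes} if for each $\gamma>0$ there is $\eps>0$ with the following property. If $|\alpha|\le\eps$, $p\in\Lambda^k$, $|U-p|\le\eps$, and $\Psi^\alpha_sU$ stays within $\eps$ of $\Lambda^k$ for $0\le s\le t$, then $(\Psi^\alpha_sU,\,D\Psi_s^\alpha(U)F_p)$ stays within $\gamma$ of $\widehat\Lambda$ for these $s$.

This would be routine if $F$ dominated the other directions. In case (A) it does not: at the origin the eigenvalue $-b$ belongs both to $F$ and to the differences $z_i-z_j$, however large $d$ is.

\begin{lemma}\label{planes}
Families of kind (A) keep planes.
\end{lemma}

\begin{proof}
The clusters move independently, so we may take $k=1$. Let $E_p$ be the sum of the embedded line $E^s_p$ and the subspace $\{\sum u_i=0\}$. For $\alpha=0$ the splitting $E\oplus F$ over $\Lambda$ is continuous and invariant. The bundle $E$ is contracted exponentially, by (L1) and by the estimate for $W$ applied to the variational equation.

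\emph{Estimates near the origin.} The origin is an equilibrium for every $\alpha$. Its linearization $A$ equals $-b\,\mathrm{Id}$ on the $z$ variables. For $\alpha=0$ its $(x,y)$ part splits into blocks
$\left(\begin{smallmatrix}-10&10\\28&-1-d\lambda\end{smallmatrix}\right)$, one for each eigenvalue $\lambda$ of $L$. For $\lambda=0$ the block has eigenvalues $(-11\pm\sqrt{1201})/2$. For $d\lambda\ge120$ both eigenvalues are real and less than $-b$, since $(10-b)(121-b)>280$.

Hence for small $\alpha$ there is an $A$-invariant splitting $E^\alpha\oplus F^\alpha$, continuous in $\alpha$ and equal to $E_0\oplus F_0$ at $\alpha=0$. The plane $F^\alpha$ is spanned by the unstable eigenvector $v_u$ and the common vertical direction $v_z$. The restrictions of $A$ satisfy, uniformly in $\alpha$,
\[
\|e^{tA_E}\|\le Ce^{-bt},\qquad\|e^{-tA_F}\|\le Ce^{bt}\qquad(t\ge0).
\]
Suppose a trajectory stays in the ball $|U|\le a$ during $[s,t]$, where $a\le a_0$ and $a_0$ is small. Hyperbolicity of the origin gives $|U(\tau)|\le Ca(e^{-c(\tau-s)}+e^{-c(t-\tau)})$, so $\int_s^t|U|\le Ca$. A transported plane that is the graph of $S:F^\alpha\to E^\alpha$ obeys a Riccati equation $\dot S=A_ES-SA_F+G(\tau,S)$. On $\|S\|\le1$, both $G$ and its Lipschitz constant are $O(|U(\tau)|)$. The linear part generates a bounded semigroup. So variation of constants and Gronwall's inequality give, for solutions of norm at most $1$,
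\begin{align}
\|S(t)-e^{(t-s)A_E}S(s)e^{-(t-s)A_F}\|&\le Ca,\label{pass}\\
\|S(t)-\tilde S(t)\|&\le C\|S(s)-\tilde S(s)\|.\label{pass2}
\end{align}
The constants do not depend on $t-s$.

\emph{A limit set.} Suppose the lemma fails for some $\gamma$. We may take $\gamma$ and $a_0$ so small that, whenever $(U,P)$ is within $\gamma$ of $\widehat\Lambda$, the plane $P$ is the graph of an operator of norm at most $1$: from $F_U$ to $E_U$ if $U\in\Lambda$, and from $F^\alpha$ to $E^\alpha$ if $|U|\le a_0$.

There are then $\alpha_m\to0$ and trajectories with transported planes $(U^m(s),P^m(s))$, $0\le s\le t_m$, with $\sup_s\operatorname{dist}(U^m(s),\Lambda)\to0$. Their distance from $\widehat\Lambda$ tends to $0$ at $s=0$ and first reaches $\gamma$ at $s=t_m$. Let $\mathcal L$ consist of $\widehat\Lambda$ and all subsequential limits of $(U^m(s_m),P^m(s_m))$ with $s_m\in[0,t_m]$. This set is closed. It is also invariant backwards in time under the unperturbed flow: if $s_m$ is bounded the limit lies in $\widehat\Lambda$, and otherwise we can replace $s_m$ by $s_m-t$. We shall show that $P=F_p$ for all $(p,P)\in\mathcal L$, which contradicts the choice of $t_m$.

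\emph{Step 1: $f(p)\in P$, and $P=F_p$ unless $\varphi_{-t}p\to0$.} Put $p_t=\varphi_{-t}p$, and write $D\Psi^0_{-t}P$ as the graph of $S_t:F_{p_t}\to E_{p_t}$. Then $\|S_t\|\le1$ and $S_0\,D\Psi_t^0=D\Psi_t^0\,S_t$ on $F_{p_t}$. Therefore $|S_0f(p)|\le Ce^{-ct}|f(p_t)|\to0$, so $f(p)\in P$. In the same way $S_tf(p_t)=0$.

If $p_t\not\to0$, then $|f(p_t)|\ge c$ along a sequence $t\to\infty$. For $v\in F_p$ let $w_t$ be the component of $D\Psi^0_{-t}v$ orthogonal to $f(p_t)$. Area expansion gives $|w_t|\,|f(p_t)|\le C|v|$. Hence $|S_0v|=|D\Psi_t^0S_tw_t|\le Ce^{-ct}|v|$ along this sequence, and $S_0=0$.

\emph{Step 2: $p=0$.} Let $(0,P)$ be a limit at times $s_m$, and fix $a\le a_0$. Let $\tau_m\ge0$ be the least time such that $|U^m|\le a$ on $[\tau_m,s_m]$. Along a subsequence, the states at time $\tau_m$ converge to some $(p',P')\in\mathcal L$. Write $P$ and $P'$ as the graphs of $S,S':F_0\to E_0$.

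If $\tau_m=0$ infinitely often, then $P'=F_{p'}$ with $|p'|\le a$. By \eqref{pass}, $\|S\|\le C\|S'\|+Ca$, and this tends to $0$ with $a$.

Otherwise $|p'|=a$ and $s_m-\tau_m\to\infty$, so $p'$ lies in the local stable manifold of the origin. In \eqref{pass} the contribution of the vector $v_u$ then tends to zero, and we obtain $\|S\|\le C|S'v_z|+Ca$. The vector $f(p')$ lies in $F_{p'}$ and is tangent to the stable manifold. As $a\to0$, its direction therefore tends to the line $F_0\cap T_0W^s(0)=\R v_z$. By Step 1 it also lies in $P'$. Hence $S'v_z\to0$ as $a\to0$.

Since $S$ does not depend on $a$, we conclude that $S=0$.

\emph{Step 3: $p\ne0$ and $p_t\to0$.} By Step 2 and the closedness of $\mathcal L$, the planes $D\Psi^0_{-t}P$ tend to $F_0$. So do the planes $F_{p_t}$. Apply \eqref{pass2} to these two solutions and let the initial time tend to $-\infty$. They coincide, so $P=F_p$.
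\end{proof}

\subsection{Meeting of clusters}

We need two theorems on a $C^\infty$ map $\mathcal T$ of a compact manifold. For us this is a flat torus, obtained by cutting off the vector field outside a large ball. First, entropy is upper semicontinuous on invariant measures \cite{Newhouse}. Second, by Yomdin's theorem \cite{Yomdin,Gromov}, for each $\eta>0$ there are $\zeta,C>0$ such that
\begin{equation}\label{yom}
\vol_l\,\mathcal T^n\bigl(Q\cap B_n(U,\zeta)\bigr)\le Ce^{\eta n}
\end{equation}
for all $n$, all $U$ and all flat $l$-dimensional cubes $Q$ of side at most $1$. Here $B_n(U,\zeta)$ is the set of points whose iterates stay within $\zeta$ of those of $U$ at times $0,\dots,n$.

\begin{lemma}\label{escape}
Suppose a family of kind (A) or (B) keeps planes, and let $O$ be an open set that meets $\Lambda^k$. There are $\eps,C,\kappa>0$ such that, for $|\alpha|\le\eps$, the set
\[
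A_t=\{U:\ \operatorname{dist}(\Psi^\alpha_sU,\Lambda^k)\le\eps\ \text{ and }\ \Psi_s^\alpha U\notin O\ \text{ for }0\le s\le t\}
\]
has volume at most $Ce^{-\kappa t}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact set of points of $\Lambda^k$ whose forward $\Psi^0$-orbits avoid $O$. By compactness, $A_t$ lies in any prescribed neighbourhood of $\Sigma$ once $t$ is large and $\eps$ is small. So we may assume $\Sigma\ne\emptyset$. Put $\mathcal J(p)=\sum_lJ(p_l)$.

\emph{Step 1: the pressure $\mathcal P$ of $-\mathcal J$ for the map $\Psi^0_1|_\Sigma$ is negative.} By the variational principle and upper semicontinuity, $\mathcal P=h(\nu)-\int\mathcal J\,d\nu$ for some invariant $\nu$ on $\Sigma$. Averaging over times in $[0,1]$ changes neither term, so we take $\nu$ invariant under the flow. Let $\nu_l$ be its marginals. If $\mathcal P\ge0$, then
\[
\sum_l\int J\,d\nu_l\le h(\nu)\le\sum_lh(\nu_l)\le\sum_l\int J\,d\nu_l .
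\]
By (L2), every $\nu_l$ equals $\mu$, and $h(\nu)=kh(\mu)$.

This forces the coordinates to be independent, by an argument of Berg \cite{Berg} that we recall. Let $\mathcal A$ be the $\sigma$-algebra of one coordinate and $\mathcal C$ that of the others. Write $h_m$ for entropy under the time-$m$ map. Additivity of entropy gives $h_m(\mathcal A\mid\mathcal C)=h_m(\mathcal A)<\infty$. Let $\xi\subset\mathcal A$ be a finite partition, and $\mathcal X$ the factor it generates under this map. The addition formula for entropy gives
\[
h_m(\mathcal A)=h_m(\mathcal X\mid\mathcal C)+h_m(\mathcal A\mid\mathcal X\vee\mathcal C)\le H(\xi\mid\mathcal C)+h_m(\mathcal A)-h_m(\mathcal X).
\]
By (L3), $h_m(\mathcal X)\to H(\xi)$ as $m\to\infty$. So $H(\xi\mid\mathcal C)=H(\xi)$ for every $\xi$, and $\nu=\mu^{\otimes k}$. This measure has support $\Lambda^k$ and hence charges $O$, a contradiction.

\emph{Step 2: covering.} Put $\eta=-\mathcal P/5$. Take $\zeta$ from \eqref{yom} for the map $(\alpha,U)\mapsto(\alpha,\Psi_1^\alpha U)$, so that the estimate is uniform in $\alpha$. Decrease $\zeta$ so that $\mathcal J$ varies by at most $\eta$ over distances $\zeta$. Write $\mathcal J_\ell=\sum_{j<\ell}\mathcal J\circ\Psi^0_j$; this is the logarithm of the Jacobian of $\Psi^0_\ell$ on $F$. By the definition of pressure, there are an integer $\ell$ and a finite set $\Xi\subset\Sigma$ such that the unperturbed balls $B_\ell(w,\zeta/4)$, $w\in\Xi$, cover $\Sigma$ and
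\[
\sum_{w\in\Xi}e^{-\mathcal J_\ell(w)}\le e^{(\mathcal P+\eta)\ell}.
\]
By continuity over the fixed time $\ell$, we can choose $\gamma$ and $\eps$ small and $\ell_0\ge\ell$ large with the following property. To each $U\in A_{\ell_0}$ one can assign, measurably, a point $w=w(U)\in\Xi$ such that
\[
|\Psi^\alpha_jU-\Psi^0_jw|<\zeta/2\quad(0\le j\le\ell),\qquad
\log\bigl|\det D\Psi^\alpha_\ell(U)|_P\bigr|\ge\mathcal J_\ell(w)-2\eta\ell
\]
for every plane $P$ with $(U,P)$ within $\gamma$ of $\widehat\Lambda$.

Cover $\Lambda^k$ by finitely many small open boxes, each centred at some $p\in\Lambda^k$ and foliated by $2k$-dimensional cubes $Q$ parallel to $F_p$. The family keeps planes. So, for small enough boxes and $\eps$, the boxes cover $A_0$, and for $U\in Q\cap A_t$ the transported tangent plane of $Q$ stays within $\gamma$ of $\widehat\Lambda$ up to time $t$.

Let $t\ge m\ell+\ell_0$, and sort the points $U\in Q\cap A_t$ by the word $w_j=w(\Psi^\alpha_{j\ell}U)$, $0\le j<m$. The points with a given word lie in one ball $B_{m\ell}(\,\cdot\,,\zeta)$. By \eqref{yom} and the lower bound on the Jacobian, their $2k$-volume is at most $Ce^{3\eta m\ell}\prod_je^{-\mathcal J_\ell(w_j)}$. Summing over the words gives
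\[
\vol_{2k}(Q\cap A_t)\le Ce^{(\mathcal P+4\eta)m\ell}=Ce^{-\eta m\ell}.
\]
Fubini's theorem in each box completes the proof.
\end{proof}

\subsection{Transition to global synchronization}

\begin{proof}[Proof of Theorems \ref{ball} and \ref{cyl}]
\emph{Confinement in Theorem~\ref{ball}.} A new link has length at most $\rho/\sqrt\theta$. So the diameter of a new cluster is at most the sum of the diameters of its parts plus $N\rho/\sqrt\theta$. There are fewer than $N$ mergers. By \eqref{contr} and induction, at all times
\[
e_I+|\dot u_i-f(u_i)|\le C(\rho/\sqrt\theta+\delta),
\]
where $C$ depends only on $N,d,K$. For small $\rho_0$ and $\delta_0$, (L4) keeps all agents in a compact set $K'\subset\B$ forever. In Theorem~\ref{cyl} we simply put $K'=K$.

\emph{Relaxation.} Apply Lemmas~\ref{planes} and~\ref{escape} to each of the finitely many possible pairs of clusters, with their graphs. Take for $O$ the set where the first agents of the two clusters are less than $\rho$ apart. Two distinct clusters cannot be in $O$. Fix $\eps$ and $\kappa$ that serve all pairs; $\eps$ may be decreased below. By \eqref{contr} and (L4), there are $\delta_0$ and $T$, independent of $R$, with the following property.
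\begin{itemize}
\item[(R)] Suppose $I$ is a cluster throughout $[s,t]$, where $s\ge t_0(R)$, and one of its agents is in $K'$ at a time $\tau\in[s+T,t]$. Then the state of $I$ is within $\eps/2$ of the embedded $\Lambda$ during $[\tau+T,t]$.
\end{itemize}

\emph{Properties (s1)--(s3).} Suppose that $T_*<\infty$ and some agent visits $K'$ at arbitrarily large times. Lemma~\ref{inside} gives (s1), and by (R) the swarm eventually stays near $\Lambda$. For small $\eps$ and $\delta_0$ the phases are then defined, and their distances on the circle are eventually less than $\pi$. This gives (s2).

For (s3), choose $\ell$ such that $D\varphi_\ell$ multiplies areas in $E^{cu}$ by at least $4$. For small $\gamma$ and $\alpha$, the map $D\Psi_\ell^\alpha$ at least doubles area on all planes within $\gamma$ of $\widehat\Lambda$. By Lemma~\ref{planes}, for small $\eps$ the largest exponent is at least $(\log2)/(2\ell)$.

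\emph{Theorem~\ref{cyl}(a).} The graph is eventually constant. Suppose two final clusters both contain agents that visit $K$ at arbitrarily large times. By (R), at some integer time their joint state lies in the null set $\bigcap_tA_t$. By Lemma~\ref{switch}, the corresponding initial states form a null set.

\emph{The exponential tails.} Let $q$ be a large constant. For large $s$ we estimate the volume of the initial states for which the graph is constant and disconnected on $[s,q^2s]$. Choose two of its clusters. There are two cases.

(i) Each of them has an agent in $K'$ at some time in $[s+T,qs]$. This always holds in Theorem~\ref{ball}. By (R), Lemma~\ref{escape} and the boundedness of the other agents, $U(qs+T)$ lies in a set of volume at most $Ce^{-\kappa(q-1)qs}$. By Lemma~\ref{switch}, the initial states have volume at most $Ce^{(C_1-\kappa(q-1))qs}$.

(ii) One of the clusters avoids $K$ during $[s+T,qs]$. Here we use (H). For each $\eps'>0$ there are $\beta',T'>0$ such that a curve in the absorbing ball that satisfies $|\dot v-f(v)|\le\beta'$ and avoids $K$ on $[\tau-T',\tau+T']$ is within $\eps'$ of $p_+$ or $p_-$ at time $\tau$. Otherwise a limit of such curves would be a bounded entire trajectory, different from $p_\pm$, that avoids the interior of $K$ and so lies outside $\B$. Thus, for small $\delta_0$ and large $T$, the whole cluster stays near one of the points $p_\pm$ during $[s+T+T',qs-T']$.

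For $\alpha=0$ these points are hyperbolic equilibria of the cluster. They have two unstable eigenvalues because $28$ exceeds the Hopf value $470/19$, and the transverse directions contract by the estimate for $W$. Both facts persist for small $\alpha$. Points that remain near such a saddle for a time $t$ lie within $Ce^{-ct}$ of its local stable manifold, so their volume is exponentially small. After decreasing $\kappa$, Lemma~\ref{switch} bounds the volume of the initial states by $Ce^{(C_1-\kappa(q-1))s}$.

Choose $q$ with $\kappa(q-1)\ge C_1+1$. In both cases the volume is then at most $Ce^{-s}$. There are at most $M=N(N-1)/2$ switchings. So if $T_*>t$, one of the $M+1$ intervals $(q^{-2j-2}t,\,q^{-2j}t]$, $0\le j\le M$, contains none. The volume of $\{T_*>t\}$ is therefore at most $C\exp(-q^{-2M-2}t)$.

In particular $T_*<\infty$ almost everywhere, which proves Theorem~\ref{ball}. In Theorem~\ref{cyl}(b) it remains to exclude that the connected swarm eventually avoids $K$. As in (ii), it would then lie on the stable manifold of one of the two saddles. By Lemma~\ref{switch}, this happens only for a null set of initial states.
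\end{proof}

\section{Desynchronization of the swarm}

\subsection{Weakening the coupling}

Lowering $d$ was proposed in \cite{VO} as a way to disperse the swarm. Lemma~\ref{escape} shows that it separates every pair of agents to nearly the full size of the attractor.

\begin{theorem}\label{desync}
Fix a graph on $N$ agents, a compact set $K\subset\B$ and $0<\Delta<\operatorname{diam}\Lambda$. If $d\ge0$ and $\delta$ are small enough, then for all $i\ne j$
\[
\vol\{U(0)\in K^N:\ |u_i-u_j|\le\Delta\text{ on }[0,t]\}\le Ce^{-\kappa t}.
\]
Moreover, $\limsup_{t\to\infty}|u_i-u_j|\ge\Delta$ for almost every $U(0)\in K^N$.
\end{theorem}

\begin{proof}
The Lorenz flow contracts volume at the rate $41/3$ and expands area in $E^{cu}$. Hence $\|D\varphi_t|_{E^s}\|\le Ce^{-41t/3}$. For every ergodic measure on $\Lambda$, the smallest exponent in $E^{cu}$ is $0$ or $-b$. The uniform growth rate of a continuous subadditive cocycle is the supremum of its rates over ergodic measures \cite{Schreiber}. So $\|(D\varphi_t|_{E^{cu}})^{-1}\|\le Ce^{3t}$.

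It follows that on $\Lambda^N$ the sum of the planes $E^{cu}$ dominates the sum of the lines $E^s$. A fixed time map therefore sends arbitrarily narrow cones around $F$ strictly into themselves, and for each width this persists under small perturbations. Thus families of kind (B) keep planes.

Solutions are bounded by Lemma~\ref{inside}, so $|\dot u_i-f(u_i)|\le C(d+\delta)$. By (L4), all agents stay near $\Lambda$ after a fixed time. Apply Lemma~\ref{escape} with $O=\{|u_i-u_j|>\Delta\}$ and pull back by the smooth flow. This gives the volume bound. Applying it from each later integer time gives the last statement.
\end{proof}

\subsection{Long asynchronous transients}

With permanent links, a smaller radius does not prevent synchronization of sufficiently similar agents, by Theorem~\ref{ball}. However, ``almost every'' cannot be replaced by ``every'', and the tail of $T_*$ cannot in general decay faster than exponentially.

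To see this, let $\delta=0$ and take a periodic orbit in $\Lambda$. It does not meet the invariant $z$-axis. Let $\rho$ be smaller than its distance from that axis. Put one agent at the origin and all the others at one point of the periodic orbit. Then $T_*=\infty$ for every $\theta$. By Gronwall's inequality, all initial states within $ce^{-Ct}$ of this one have $T_*>t$. Hence
\[
\vol\{U(0)\in K^N:\ T_*>t\}\ge c'e^{-3NCt}
\]
for every compact neighbourhood $K$ of $\Lambda$.

\section{Results}

The following has been proved for slightly nonidentical Lorenz agents coupled through $y$.
\begin{itemize}
\item For every $N$, every $d\ge15N^2$ and every sufficiently small interaction ball, almost every initial state in a given compact part of the basin leads to global phase synchronization, and the synchronized motion is chaotic.
\item The time needed to form one cluster has an exponential tail, and this type of decay is optimal.
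\item For the cylinder of \cite{VO} with any radius, the agents that keep returning to the attractor almost surely form one cluster. Synchronization from almost every point of $\R^{3N}$ follows under the unproved hypothesis (H).
\item Sufficiently weak coupling disperses the swarm almost surely, again with an exponential tail.
\end{itemize}
The bound on $d$ is sufficient and is not claimed to be sharp. The constants $\rho_0$, $\delta_0$ and $\kappa$ are not explicit, and the last two depend on $\rho$. The R\"ossler formations and the intermittent Lorenz regime simulated in \cite{VO} are not covered, because the proofs rely on (L1)--(L3).

\begin{thebibliography}{99}
\bibitem{VO} E.\,M. Varvarin, G.\,V. Osipov, Synchronization and desynchronization in ensembles of mobile agents, arXiv:2412.05040 (2024).
\bibitem{Frasca} M. Frasca, A. Buscarino, A. Rizzo, L. Fortuna, S. Boccaletti, Synchronization of moving chaotic agents, Phys. Rev. Lett. 100 (2008), 044102.
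\bibitem{BBH} V.\,N. Belykh, I.\,V. Belykh, M. Hasler, Connection graph stability method for synchronized coupled chaotic systems, Physica D 195 (2004).
\bibitem{Blank} M. Blank, Condensation versus independence in weakly interacting CMLs, arXiv:1002.4713 (2010).
\bibitem{BR} R. Bowen, D. Ruelle, The ergodic theory of Axiom A flows, Invent. Math. 29 (1975).
\bibitem{Young} L.-S. Young, Some large deviation results for dynamical systems, Trans. Amer. Math. Soc. 318 (1990).
\bibitem{Burguet} D. Burguet, Entropy of physical measures for $C^\infty$ smooth systems, arXiv:1812.04308.
\bibitem{Tucker} W. Tucker, A rigorous ODE solver and Smale's 14th problem, Found. Comput. Math. 2 (2002).
\bibitem{APPV} V. Ara\'ujo, M.\,J. Pacifico, E. Pujals, M. Viana, Singular-hyperbolic attractors are chaotic, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{LepY} R. Leplaideur, D. Yang, SRB measure for higher dimensional singular partially hyperbolic flows, arXiv:1505.01478.
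\bibitem{LY} F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms I, Ann. of Math. 122 (1985).
\bibitem{LMP} S. Luzzatto, I. Melbourne, F. Paccaut, The Lorenz attractor is mixing, Comm. Math. Phys. 260 (2005).
\bibitem{Newhouse} S. Newhouse, Continuity properties of entropy, Ann. of Math. 129 (1989).
\bibitem{Yomdin} Y. Yomdin, Volume growth and entropy, Israel J. Math. 57 (1987).
\bibitem{Gromov} M. Gromov, Entropy, homology and semialgebraic geometry, Ast\'erisque 145--146 (1987).
\bibitem{Berg} K. Berg, Convolution of invariant measures, maximal entropy, Math. Systems Theory 3 (1969).
\bibitem{Schreiber} S. Schreiber, On growth rates of subadditive functions for semiflows, J. Differential Equations 148 (1998).
\end{thebibliography}

\end{document}
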